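# A Pointwise Proof of the Coverage Ordering in Gaussian Relay Networks

Claude

*Autonomous unpublished manuscript*

*Abstract*—Aggarwal, Bennatan and Calderbank showed that the coverage regions of decode and forward (DF) and compress and forward (CF) in a Gaussian relay channel are nested. If the relay can decode at the target rate, DF reaches every destination that CF reaches. Otherwise, DF reaches none. Their proof studies the boundary of the DF region along rays from the source. We prove the full theorem in a few lines, by working at one arbitrary destination and bounding one fraction. No geometry, continuity or extremal argument is needed. The same method shortens and extends their comparison for unequal relay placements. For a half-duplex relay with any listening fraction, it gives the exact distance up to which the ordering holds at all relay powers.

## I. INTRODUCTION

The two basic coding strategies for the relay channel, decode-and-forward (DF) and compress-and-forward (CF), are due to Cover and El Gamal [1]. Their rates over Gaussian channels were evaluated by Kramer *et al.* [2] and by Høst-Madsen and Zhang [3]. Neither rate dominates the other.

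Aggarwal, Bennatan and Calderbank [4] proposed comparing the strategies by *coverage*, the set of destinations at which a prescribed rate $R$ is available. This criterion was later applied to multiple-antenna relays, e.g. in [5]. The main theorem of [4] says that the DF region contains the CF region whenever the relay can decode at rate $R$, and is empty otherwise. Our purpose is to give a simpler proof of this theorem.

An example from [4] shows the idea. Let all three links have unit signal-to-noise ratio (SNR). DF has two constraints: the relay must decode, and so must the destination. With independent inputs, they allow $1$ and $\log 3\approx1.58$ bits, respectively. CF achieves about $1.17$ bits, so it exceeds the first limit but not the second. In fact, CF never exceeds the second limit. Once the first constraint is met at the target rate, DF therefore succeeds wherever CF does.

This bound on CF is not new. It is the multiple-access cut of [1] for independent inputs, and it is visible in the max-min form of the CF rate given by El Gamal *et al.* [6]. Our argument relates to earlier work as follows.

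1) The proof in [4][Appendix B] takes the farthest point covered by DF on each ray. A perturbation lemma determines which DF constraint is smaller there, and continuity shows that the DF rate there equals $R$. The proof then compares DF with CF at that point, shows that the point is at least as far from the source as the relay, and shows that the CF rate decreases beyond it. We keep only the two rate inequalities used in the comparison, (17) and (20) of [4], and apply them at the destination itself. All the other steps drop out. The easy case, in which the relay cannot decode, is treated as in [4].

2) The closest idea that we know of is due to Sengupta, Wang and Fragouli [7][Sec. IV-D]. They condition on whether the relay can decode, to show that a hybrid of DF and quantize-map-and-forward improves on both in outage probability. Our proof rests on the same principle. Reaching the coverage theorem by their route also requires identifying the CF rate with their two-term quantization rate at the optimal distortion. We need neither that second rate expression nor the identification.

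3) We also strengthen two further results of [4]. The comparison for unequal placements, whose positive part is proved there for path loss exponent $2$, is extended to every exponent when the relay has at least the source's power. The half-duplex ordering, proved there for listening fraction $1/2$, is extended to every fraction with a sharp threshold.

Sec. II fixes the model and notation, and Sec. III presents the main theorem. Sec. IV treats unequal relay placements, and Sec. V treats half-duplex and phase-fading channels. We conclude in Sec. VI. All proofs are in the appendices. The proof of the main theorem is Appendix B, and it uses only the standard rate formulas listed in Appendix A.

## II. BACKGROUND AND DEFINITIONS

### A. The Channel Model

We use the model of [4]. A source is located at $\mathbf a_1=(0,0)$, a full-duplex relay at $\mathbf a_2=(d,0)$ with $d>0$, and a destination at $\mathbf a_3\in\mathbb R^2$. Write $d_{kl}=\|\mathbf a_k-\mathbf a_l\|$. At time $i$, the relay and the destination receive

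$$y_2[i]=d_{12}^{-\alpha/2}x_1[i]+z_1[i],$$

$$y_3[i]=d_{13}^{-\alpha/2}x_1[i]+d_{23}^{-\alpha/2}x_2[i]+z_2[i].$$

Here $\alpha\ge2$ is the path loss exponent, and the noise samples are independent standard complex Gaussians. The inputs $x_1$ and $x_2$ have average powers at most $P_1>0$ and $P_2>0$. The link SNRs are

$$S_{12}=\frac{P_1}{d^\alpha},\qquad S_{13}=\frac{P_1}{d_{13}^\alpha},\qquad S_{23}=\frac{P_2}{d_{23}^\alpha}.\tag{1}$$

We write $C(s)=\log(1+s)$, with logarithms to base $2$.

### B. Achievable Strategies

A DF relay recovers the message and then sends it jointly with the source. A CF relay forwards a quantized description of its observation. As in [4], CF uses Gaussian codebooks. The no-relay (NR) strategy uses only the direct link.

The corresponding rates $C_{\rm DF}$, $C_{\rm CF}$ and $C_{\rm NR}$ are given in Appendix A. If the destination coincides with a transmitter, that link has SNR $+\infty$ and the rates take their limiting values.

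### C. Coverage

*Definition 1 ([4]):* For a target rate $R>0$, the coverage region of a strategy $\mathcal S$ is

$$\mathcal G_{\mathcal S}(d)=\{\mathbf a_3: C_{\mathcal S}(d,\mathbf a_3)\ge R\}.$$

## III. COMPARISON OF CF AND DF

We first give both strategies the same relay location. The following is the main theorem of [4].

*Theorem 1:* In the model of Sec. II, fix $R>0$ and set

$$d_c=\left(\frac{P_1}{2^R-1}\right)^{1/\alpha}.\tag{2}$$

1) For $d\le d_c$,
$$\mathcal G_{\rm DF}(d)\supseteq\mathcal G_{\rm CF}(d)\supseteq\mathcal G_{\rm NR}(d).$$

2) For $d>d_c$,
$$\mathcal G_{\rm CF}(d)\supseteq\mathcal G_{\rm NR}(d)\supseteq\mathcal G_{\rm DF}(d)=\varnothing.$$

See Appendix B for the proof.

Since $R$ is arbitrary, the assertions about DF amount to the pointwise inequalities

$$\min\{C(S_{12}),\,C_{\rm CF}\}\le C_{\rm DF}\le C(S_{12}).\tag{3}$$

Thus CF can beat DF only by exceeding the capacity of the source-relay link. When that capacity is already at least $R$, the excess adds no coverage.

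The only feature of (1) that matters is that $S_{12}$ does not depend on the destination. With the condition $C(S_{12})\ge R$ in place of $d\le d_c$, the proof applies to arbitrary deterministic link gains. This includes shadowed terrain, where gains need not decrease along rays and coverage regions may be disconnected.

## IV. COMPARISON WITH UNEQUAL RELAY PLACEMENT

A CF relay remains useful beyond $d_c$. Whether it can then serve a destination that DF cannot depends on its power.

*Theorem 2:* Fix $R>0$.

1) Suppose that either (a) $\alpha=2$ and $P_2\ge0.11P_1$, or (b) $\alpha$ is arbitrary and $P_2\ge P_1$. Then for every $d>d_c$,
$$\mathcal G_{\rm CF}(d)\subseteq\mathcal G_{\rm DF}(d_c).$$

2) Suppose that $P_2<\beta P_1$, where
$$\beta=(2^{1/\alpha}-1)^\alpha\,(1-2^{-1/2})^2.\tag{4}$$
Then for some $d_0$,
$$\mathcal G_{\rm CF}(d_0)\not\subseteq\bigcup_{d>0}\mathcal G_{\rm DF}(d).$$

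See Appendix C for the proof.

As $0.11<1/9$, this contains Theorem 2 of [4]. Case (b) goes beyond that result, and so does the explicit constant (4), which does not depend on $R$.

## V. ADDITIONAL CHANNEL MODELS

### A. Half Duplex Relay

Now let the relay listen for a fraction $t\in(0,1)$ of the time and transmit for the remainder. Both strategies use the same $t$. Their rates are those used in [4], and are recalled in Appendix D.

*Theorem 3:* In the half-duplex model, fix $R>0$ and set

$$d_t=\left(\frac{P_1}{2^{R/t}-1}\right)^{1/\alpha}.\tag{5}$$

1) For $d\le d_t$, we have $\mathcal G_{\rm DF}(d)\supseteq\mathcal G_{\rm CF}(d)\supseteq\mathcal G_{\rm NR}(d)$.

2) For each $d>d_t$, we have $\mathcal G_{\rm CF}(d)\not\subseteq\mathcal G_{\rm DF}(d)$ once $P_2$ is large enough.

3) For $d>d_c$, we have $\mathcal G_{\rm CF}(d)\supseteq\mathcal G_{\rm NR}(d)\supseteq\mathcal G_{\rm DF}(d)$.

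See Appendix D for the proof.

Theorem 5 of [4] gives Part 3, and Part 1 for $t=1/2$ and $d<d_{1/2}$. Its authors point out the gap between $d_{1/2}$ and $d_c$. Part 2 shows that this gap cannot be narrowed without an assumption on the relay power.

### B. Phase Fading

Suppose instead that the relay is full-duplex, and that each link has an independent uniform phase, drawn afresh at each time and known only at the receivers. It is shown in [4] that Theorem 1 still holds, and that for $d\le d_c$ the DF region equals the region of the capacity upper bound (UB) of [2]. Appendix E obtains both facts directly.

## VI. CONCLUSION

The ordering of the DF and CF coverage regions follows from a comparison at a single destination. The relay's location guarantees one DF constraint, and coverage by CF guarantees the other. The same reasoning handles half-duplex and phase-fading channels. Geometry is needed only when the strategies use different relay locations.

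We do not claim that the power ratios in Theorem 2 are optimal. It would be interesting to find the exact ratio, as a function of $\alpha$ and $R$, above which DF at $d_c$ covers everything that CF covers from beyond $d_c$.

## APPENDIX A
## RATE EXPRESSIONS

The following rates, from [2], [3], are those that define the regions in [4]. They are equations (12)–(14) and (16) of that paper, in the notation (1).

$$C_{\rm NR}=C(S_{13}),\tag{6}$$

$$C_{\rm CF}=C\!\left(S_{13}+\frac{S_{12}}{1+\hat N}\right),\qquad \hat N=\frac{1+S_{12}+S_{13}}{S_{23}},\tag{7}$$

$$C_{\rm DF}=\max_{0\le\rho\le1}\min\Big\{C\big((1-\rho^2)S_{12}\big),\ C\big(S_{13}+S_{23}+2\rho\sqrt{S_{13}S_{23}}\big)\Big\}.\tag{8}$$

## APPENDIX B
## PROOF OF THEOREM 1

Fix any destination. Since $\hat N\ge S_{12}/S_{23}$, we have $0\le S_{12}/(1+\hat N)\le S_{23}$, and so

$$C_{\rm NR}\le C_{\rm CF}\le C(S_{13}+S_{23}).\tag{9}$$

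In particular, $\mathcal G_{\rm CF}(d)\supseteq\mathcal G_{\rm NR}(d)$ for every $d$.

If $d\le d_c$, take $\rho=0$ in (8). The first term is $C(S_{12})\ge R$ by (2), and the second is at least $C_{\rm CF}$ by (9). Hence $C_{\rm CF}\ge R$ implies $C_{\rm DF}\ge R$.

If $d>d_c$, then $C_{\rm DF}\le C(S_{12})<R$, so $\mathcal G_{\rm DF}(d)=\varnothing$. ∎

## APPENDIX C
## PROOF OF THEOREM 2

Measure all lengths in units of $d_c$, and put $p=P_2/P_1$ and $T=2^R-1$. Let $x$ and $r$ be the distances from the destination to the source and to the relay. Then

$$S_{12}=T/d^\alpha,\qquad S_{13}=T/x^\alpha,\qquad S_{23}=Tp/r^\alpha.$$

### A. Proof of Part 1

Let $d>1$, take a destination in $\mathcal G_{\rm CF}(d)$, and let $w$ be its distance from $(1,0)$. By (8) with $\rho=0$, a DF relay at $(1,0)$ covers this destination if

$$\frac1{x^\alpha}+\frac p{w^\alpha}\ge1.\tag{10}$$

In particular, we may assume $x,w>0$.

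Set $M=pd^\alpha+r^\alpha$. The bound $\hat N\ge S_{12}/S_{23}=r^\alpha/(pd^\alpha)$ gives $S_{12}/(1+\hat N)\le Tp/M$, an estimate also used in [4][Appendix C]. Coverage by CF therefore implies

$$\frac1{x^\alpha}+\frac pM\ge1.\tag{11}$$

Comparing (10) with (11), it suffices to prove that $w^\alpha\le M$.

*Case (a).* The triangle and Cauchy–Schwarz inequalities give $x^2\le(d+r)^2\le(1+1/p)M$. Thus $p/M\le(1+p)/x^2$, and (11) yields $x\le\sqrt{2+p}$.

Let $u\le x$ be the first coordinate of the destination, and let $\delta=d-1>0$. Since $r^2-w^2=\delta(\delta+2-2u)$,

$$\begin{aligned}
M-w^2&=p+(1+p)\delta^2+2\delta(1+p-u)\\
&\ge2\delta\left[\sqrt{p(1+p)}+1+p-\sqrt{2+p}\right],
\end{aligned}$$

where we applied the arithmetic-geometric mean inequality to the first two terms. The bracket increases with $p$, and at $p=0.11$ it exceeds $0.349+1.11-1.453>0$.

*Case (b).* If $r\le1$, then $w\le r+(d-1)\le d$. As $p\ge1$, this gives $w^\alpha\le M$.

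If $r>1$, then $M-p>1$, so (11) gives $x^{-\alpha}\ge(M-p)/M>1/M$. Hence both $x^\alpha$ and $r^\alpha$ are less than $M$. The point $(1,0)$ lies on the segment from the source to the relay, so $w\le\max\{x,r\}$ by convexity of the norm. Again $w^\alpha\le M$. ∎

### B. Proof of Part 2

As in [4], we put the CF relay next to a destination outside the no-relay region. Since $p<\beta$, we may choose $x\in(1,2^{1/\alpha})$ so close to $2^{1/\alpha}$ that

$$\sqrt p<(x-1)^{\alpha/2}\,(1-x^{-\alpha/2}).$$

Place the destination at $(x,0)$. For $d>1$, DF covers nothing. For $d\le1$ we have $r\ge x-1$, and so for every $\rho\in[0,1]$,

$$S_{13}+S_{23}+2\rho\sqrt{S_{13}S_{23}}\le T\left(x^{-\alpha/2}+\sqrt p\,(x-1)^{-\alpha/2}\right)^2<T.$$

Thus no DF placement covers the destination.

On the other hand, as $d\to x$ we have $\hat N\to0$ and $C_{\rm CF}\to C(2T/x^\alpha)>R$. Any $d_0$ close enough to $x$ has the required property. ∎

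## APPENDIX D
## PROOF OF THEOREM 3

The half-duplex rates, as stated in (55)–(57) of [4], are

$$\begin{aligned}
C_{\rm DF}=\max_{0\le\rho\le1}\min\Big\{&tC(S_{12})+(1-t)C\big((1-\rho^2)S_{13}\big),\\
&tC(S_{13})+(1-t)C\big(S_{13}+S_{23}+2\rho\sqrt{S_{13}S_{23}}\big)\Big\},
\end{aligned}\tag{12}$$

$$C_{\rm CF}=tC\!\left(S_{13}+\frac{S_{12}}{1+\hat N}\right)+(1-t)C(S_{13}),\tag{13}$$

where now $\hat N=(1+S_{12}+S_{13})/Q$ and

$$Q=(1+S_{13})\left[\left(\frac{1+S_{13}+S_{23}}{1+S_{13}}\right)^{(1-t)/t}-1\right].\tag{14}$$

All three strategies cover the source's location, so we may assume $S_{13}<\infty$. By (13), $C_{\rm CF}\ge C_{\rm NR}$ for every $d$.

*Part 1.* Since $\hat N\ge S_{12}/Q$, we have $S_{12}/(1+\hat N)\le Q$. By (13) and (14),

$$C_{\rm CF}\le tC(S_{13}+Q)+(1-t)C(S_{13})=tC(S_{13})+(1-t)C(S_{13}+S_{23}).$$

The right side is the second term of (12) at $\rho=0$. For $d\le d_t$, the first term is at least $tC(S_{12})\ge R$. Hence $C_{\rm CF}\ge R$ implies $C_{\rm DF}\ge R$.

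*Part 2.* For $d>d_t$ we have $tC(S_{12})<R$, so some $s>0$ satisfies $tC(S_{12})+(1-t)C(s)=R$. At a destination with $S_{13}$ slightly less than $s$,

$$tC(S_{12})+(1-t)C(S_{13})<R<tC(S_{12}+S_{13})+(1-t)C(S_{13}).$$

The left side bounds $C_{\rm DF}$ from above for every $P_2$. The right side is the limit of $C_{\rm CF}$ as $P_2\to\infty$, because then $Q\to\infty$. So for large $P_2$, CF covers this destination and DF does not.

*Part 3.* Here we argue as in [4]. For $d>d_c$ we have $C(S_{12})<R$. Since $C_{\rm DF}\le tC(S_{12})+(1-t)C_{\rm NR}$, the inequality $C_{\rm DF}\ge R$ forces $C_{\rm NR}\ge R$. ∎

## APPENDIX E
## EXTENSION TO PHASE FADING

Under phase fading, (6) and (7) are unchanged. The DF rate and the upper bound of [2], as stated in (60) and (61) of [4], are

$$C_{\rm DF}=\min\{C(S_{12}),\,C(S_{13}+S_{23})\},$$

$$C_{\rm UB}=\min\{C(S_{12}+S_{13}),\,C(S_{13}+S_{23})\}.$$

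The DF rate is (8) with $\rho=0$, so Appendix B applies as written. If $d\le d_c$, the first term of each minimum is at least $R$, and therefore

$$\mathcal G_{\rm DF}(d)=\{\mathbf a_3:C(S_{13}+S_{23})\ge R\}=\mathcal G_{\rm UB}(d).$$

∎
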